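\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eqd}{\stackrel{(d)}{=}}
\newcommand{\Wr}{{}_1\Psi_1}

\begin{document}

\title[Exponential functionals via the Pareto distribution]{Law of the exponential functional of a family of one-sided L\'evy processes via the Pareto distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L\'evy processes, exponential functional, Pareto distribution, Wright hypergeometric functions}

\begin{abstract}
We consider the spectrally negative L\'evy processes $\xi$ with Laplace exponent
\[
\psi^{(0,\delta)}(\lambda)=c\,(\lambda+\kappa-\alpha\delta)\frac{\Gamma(\lambda+\kappa)}{\Gamma(\lambda)},\quad \lambda\geq0,
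\]
where $c>0$, $0<\kappa<1$, $\alpha=1+\kappa$ and $\delta>\kappa/\alpha$. Using self-similar branching processes with immigration, Patie expressed the density of $\int_0^\infty e^{\kappa\xi_t}dt$ through the Wright function $\Wr$. We give a short, self-contained proof of this theorem, with its normalization corrected. We first multiply the functional by a power of an independent gamma variable. The recurrence for its moments then becomes a first order linear differential equation, whose solution is the tail of a Pareto law. The density and its expansion at $0$ come from the two binomial expansions of the Pareto density.
\end{abstract}

\maketitle

\section{Introduction}

Exponential functionals of L\'evy processes arise as lifetimes of positive self-similar Markov processes, as stationary laws of generalized Ornstein-Uhlenbeck processes and as values of perpetuities. The surveys of Bertoin and Yor \cite{BY05} and of Minchev and Savov \cite{MS25} describe these connections and the cases in which the law can be computed. The best known case is due to Dufresne \cite{Du90}: a Brownian motion with negative drift gives an inverse gamma law.

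In this paper we are concerned with the extension of Dufresne's identity found by Patie \cite{Pa07}. Let $c>0$, $0<\kappa<1$ and $\alpha=1+\kappa$, and let $\xi$ be the L\'evy process, started at $0$, with Laplace exponent
\begin{equation}\label{eq:psi}
\log\E\left[e^{\lambda\xi_1}\right]=\psi^{(0,\delta)}(\lambda)=c\,(\lambda+\kappa-\alpha\delta)\frac{\Gamma(\lambda+\kappa)}{\Gamma(\lambda)},\quad\lambda\geq0.
\end{equation}
The main result of \cite{Pa07}, Theorem 4.7 there, states that for $\delta>\kappa/\alpha$ the variable
\[
\Sigma_\infty=\int_0^\infty e^{\kappa\xi_t}\,dt
\]
has a smooth density given by a Wright hypergeometric function, and describes this density near $0$ and $\infty$. The proof identifies $-\xi$ as the Lamperti transform of a self-similar branching process with immigration, and relates $\Sigma_\infty$ to the entrance law of that process.

Several other routes are now available. Patie \cite{Pa12} treated all spectrally negative processes by means of potential theory. Pardo, Patie and Savov \cite{PPS12} obtained a Wiener-Hopf type factorization from a study of generalized Ornstein-Uhlenbeck processes; see also Arista and Rivero \cite{AR23}. Patie and Savov \cite{PS18} computed the Mellin transform in general, through their theory of Bernstein-gamma functions. The shortest earlier route known to us is the verification method of Kuznetsov and Pardo \cite[Proposition 2]{KP13}. It starts from the recurrence for the moments, due to Carmona, Petit and Yor \cite{CPY97} and to Maulik and Zwart \cite{MZ06}. This recurrence determines the Mellin transform only up to a periodic factor. One therefore guesses a solution, extends the factor to an entire function, and shows that it is constant by means of Stirling's formula on vertical lines and Cauchy's estimates. Mellin inversion and a residue computation then give the density.

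Our approach starts from the same recurrence, but no periodic factor appears. Let $G(\kappa)$ be an independent gamma variable of parameter $\kappa$, and set $T=c\kappa\,G(\kappa)^\kappa\,\Sigma_\infty$ and $\theta=\alpha\delta/\kappa-1$. The moments of $G(\kappa)^\kappa$ cancel the gamma functions in \eqref{eq:psi}, and what remains is
\[
(\theta-s)\,\E[T^s]=s\,\E[T^{s-1}]
\]
for small real $s>0$. This says that $T$ has hazard rate $\theta/(1+y)$, so that $\P(T>y)=(1+y)^{-\theta}$. Since division by a variable turns a gamma density into a Laplace transform, a binomial series then gives the law of $\Sigma_\infty$. Beyond the definition of a L\'evy process, the computation of the density needs only the injectivity of the Laplace transform. Hankel's formula is added to obtain the expansion at $0$.

We mention that the multiplier $c\kappa G(\kappa)^\kappa$ is an instance of the variable that Bertoin and Yor \cite{BY01} associate with a subordinator. The law of $T$ can be deduced from \cite{BY01} and \cite[Corollary 2.1]{PPS12}, and we do not claim it as new. Our contribution is to obtain it first and directly. The closest idea that we know is due to Alili et al.\ \cite{Al21}. They show that certain ratios of independent exponential functionals have a generalized Pareto law, which they identify through \cite{PS18} and Carlson's theorem. The term-by-term inversion that ends our computation is the one applied in \cite{Pa07} to the entrance law.

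Section \ref{sec:pre} contains two lemmas on moments, and Section \ref{sec:fam} checks that \eqref{eq:psi} is a Laplace exponent. In Section \ref{sec:law} we state the theorem and compute the density. Its expansion at $0$ is derived in Section \ref{sec:asy}. Section \ref{sec:rem}, which is not needed for the theorem, applies the method to the dual process and to other spectrally negative processes.

\section{Recalls and preliminary results}\label{sec:pre}

Throughout, $G(p)$ denotes a variable with density $x^{p-1}e^{-x}/\Gamma(p)$ on $(0,\infty)$, and $1/\Gamma$ is taken to vanish at the non-positive integers. We use the uniqueness theorem for the bilateral Laplace transform \cite[Chapter VI]{Wi41} in the following form.

\smallskip
\noindent (U) \emph{Two locally finite signed measures on $(0,\infty)$ are equal if their Mellin transforms, or their Laplace transforms, converge absolutely and agree on a non-empty open real interval.}

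\subsection{Moments of exponential functionals}
The next lemma is the classical recurrence of \cite{CPY97,MZ06}. We include the usual argument.

\begin{lemma}\label{lem:rec}
Let $\eta$ be a L\'evy process with $\E[e^{\eta_1}]<\infty$, and set $I=\int_0^\infty e^{\eta_t}dt$. If $0<s<1$ and $\Phi(s):=\log\E[e^{s\eta_1}]<0$, then $\E[I^s]<\infty$ and
\[
-\Phi(s)\,\E[I^s]=s\,\E[I^{s-1}].
\]
\end{lemma}

\begin{proof}
The variable $A=\int_0^1e^{\eta_t}dt$ has finite mean, and $I=\sum_{n\geq0}e^{\eta_n}A_n$, where $A_n$ is a copy of $A$ independent of $\eta_n$. By the subadditivity of $x\mapsto x^s$,
\[
\E[I^s]\leq\E[A^s]\sum_{n\geq0}e^{n\Phi(s)}<\infty.
\]
Thus $I_t=\int_t^\infty e^{\eta_u}du$ is a.s.\ finite, positive, absolutely continuous in $t$, and decreases to $0$. Hence $I^s=s\int_0^\infty e^{\eta_t}I_t^{s-1}dt$. As $e^{-\eta_t}I_t$ is a copy of $I$ independent of $\eta_t$, Tonelli's theorem gives $\E[I^s]=s\,\E[I^{s-1}]\int_0^\infty e^{t\Phi(s)}dt$.
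\end{proof}

\subsection{A characterization of the Pareto law}

\begin{lemma}\label{lem:par}
Let $\theta>0$ and let $T$ be a random variable with values in $(0,\infty)$. Assume that, for all $s$ in a non-empty open subinterval of $(0,\infty)$, we have $\E[T^s]<\infty$ and
\[
(\theta-s)\,\E[T^s]=s\,\E[T^{s-1}].
\]
Then $\P(T>y)=(1+y)^{-\theta}$ for all $y\geq0$.
\end{lemma}

\begin{proof}
Write $\overline F(y)=\P(T>y)$. The assumption reads $\E[T^{s-1}(1+T)]=\theta\,\E[T^s]/s$, that is,
\[
\int_0^\infty y^{s-1}(1+y)\,\P(T\in dy)=\theta\int_0^\infty y^{s-1}\,\overline F(y)\,dy.
\]
By (U), $(1+y)\P(T\in dy)=\theta\overline F(y)dy$. So $\overline F$ is absolutely continuous and $(1+y)\overline F'=-\theta\overline F$ a.e. Hence $(1+y)^\theta\overline F(y)$ is constant, equal to $\overline F(0)=1$.
\end{proof}

\section{Basic properties of the family}\label{sec:fam}

We fix the notation
\[
a=\frac{\alpha\delta}{\kappa},\qquad \theta=a-1,\qquad b=c\kappa,\qquad M_\delta=c\,\Gamma(\alpha)(1-a)=-b\,\theta\,\Gamma(\kappa).
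\]
Then $\psi^{(0,\delta)}(\lambda)=c(\lambda-\kappa\theta)\Gamma(\lambda+\kappa)/\Gamma(\lambda)$, and the condition $\delta>\kappa/\alpha$ means that $\theta>0$. The following proposition recovers the characteristics given in \cite{Pa07}. Its only role in the proof of the theorem is to show that $\xi$ exists.

\begin{prop}\label{prop:lk}
For $\delta\geq0$ and $\lambda>-\kappa$,
\[
\psi^{(0,\delta)}(\lambda)=M_\delta\lambda+\int_0^\infty(e^{-\lambda x}-1+\lambda x)\,\nu(x)\,dx,
\qquad
\nu(x)=\frac{c\,e^x\left(1+\delta(e^x-1)\right)}{\Gamma(-\alpha)\,(e^x-1)^{\alpha+1}}.
\]
Thus $\psi^{(0,\delta)}$ is the Laplace exponent of a spectrally negative L\'evy process with mean $M_\delta$.
\end{prop}

\begin{proof}
Let $h(x)=(e^x-1)^{-\kappa}/\Gamma(1-\kappa)$. Differentiation gives $\nu=c(h''-\kappa\theta h')$, and the beta integral gives
\[
L(\lambda):=\int_0^\infty e^{-\lambda x}h(x)\,dx=\frac{\Gamma(\lambda+\kappa)}{\Gamma(\lambda+1)}.
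\]
Put $k(x)=e^{-\lambda x}-1+\lambda x$. The products $kh$, $k'h$ and $kh'$ vanish at $0$ and at $\infty$, so integration by parts yields
\[
\int_0^\infty k\nu=c\int_0^\infty(k''+\kappa\theta k')h
=c(\lambda-\kappa\theta)\lambda L(\lambda)+c\kappa\theta\lambda L(0)=\psi^{(0,\delta)}(\lambda)-M_\delta\lambda.
\]
As $\nu\geq0$ and $\int_0^\infty(x\wedge x^2)\nu(x)dx<\infty$, this is a L\'evy-Khintchine formula.
\end{proof}

\section{Law of the exponential functional via\ldots}\label{sec:law}

The Wright hypergeometric function that we need is
\[
\Wr\left(\left.\begin{array}{c}(1,a)\\(\kappa,\kappa a)\end{array}\right|z\right)=\sum_{n=0}^\infty\frac{\Gamma(n+a)}{\Gamma(\kappa(n+a))}\frac{z^n}{n!}.
\]
It is entire, because $\Gamma(n+a)/n!$ grows polynomially while $\Gamma(\kappa(n+a))^{1/n}\to\infty$.

\begin{thm}\label{thm:main}
Let $c>0$, $0<\kappa<1$ and $\delta>\kappa/\alpha$. Then $\Sigma_\infty$ is a.s.\ finite, and its law has the infinitely differentiable density
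\begin{equation}\label{eq:dens}
f^{(\delta)}_\infty(y)=\frac{|M_\delta|}{\Gamma(a)}\,(by)^{-a}\;\Wr\left(\left.\begin{array}{c}(1,a)\\(\kappa,\alpha\delta)\end{array}\right|-\frac1{by}\right),\quad y>0.
\end{equation}
Moreover, for every $N\geq1$,
\begin{align}
f^{(\delta)}_\infty(y)&=\frac{|M_\delta|}{\Gamma(a)}\sum_{n=0}^{N-1}(-1)^n\frac{\Gamma(n+a)}{n!\,\Gamma(-\kappa n)}(by)^n+O(y^N)&&\text{as }y\to0,\label{eq:zero}\\
f^{(\delta)}_\infty(y)&\sim\frac{|M_\delta|}{\Gamma(\alpha\delta)}\,(by)^{-a}&&\text{as }y\to\infty.\label{eq:inf}
\end{align}
\end{thm}

\begin{remark}
\begin{enumerate}
\item In the preprint \cite[Theorem 4.7]{Pa07} the density is printed as $M_\delta\,y^{-\alpha\delta}\,\Wr(-1/y)$, with the same Wright function. This cannot hold literally, since $M_\delta<0$ makes it negative for large $y$. Formula \eqref{eq:dens} corrects the sign and the exponent, which is $\alpha\delta/\kappa$, and restores the factor $1/\Gamma(a)$ and the scale $b$. The asymptotic formulae are corrected accordingly. The range of parameters is that of \cite{Pa07}, except that $c$ is arbitrary here.
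\item The proof of \eqref{eq:dens} also applies to $\kappa=1$, when $\xi$ is a Brownian motion with drift. For $c=1/2$ it gives $\int_0^\infty e^{B_t-(\delta-1/2)t}dt\eqd2/G(2\delta-1)$, which is Dufresne's identity.
\end{enumerate}
\end{remark}

The proof is divided into three lemmas. It is convenient to set
\begin{equation}\label{eq:g}
g(y)=\sum_{n=0}^\infty\binom{-a}{n}\frac{y^{-n-a}}{\Gamma(\kappa(n+a))},\quad y>0,
\qquad\text{where }\binom{-a}{n}=(-1)^n\frac{\Gamma(n+a)}{n!\,\Gamma(a)}.
\end{equation}
With this notation, \eqref{eq:dens} reads $f^{(\delta)}_\infty(y)=|M_\delta|\,g(by)$.

\subsection{\ldots a Pareto variable}

\begin{lemma}\label{lem:T}
The variable $\Sigma_\infty$ is a.s.\ finite and, if $G(\kappa)$ is independent of $\xi$,
\[
\P\left(b\,G(\kappa)^\kappa\,\Sigma_\infty>y\right)=(1+y)^{-\theta},\quad y\geq0.
\]
\end{lemma}

\begin{proof}
Let $R=b\,G(\kappa)^\kappa$, so that $\E[R^s]=b^s\,\Gamma(\kappa s+\kappa)/\Gamma(\kappa)$ for $s>-1$. For $0<s<\min(1,\theta)$,
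\[
-\psi^{(0,\delta)}(\kappa s)=(\theta-s)\,b\,\frac{\Gamma(\kappa s+\kappa)}{\Gamma(\kappa s)}=(\theta-s)\frac{\E[R^s]}{\E[R^{s-1}]}>0.
\]
Lemma \ref{lem:rec}, applied to $\eta=\kappa\xi$, shows that $\E[\Sigma_\infty^s]<\infty$ and that
\[
(\theta-s)\,\E[R^s]\,\E[\Sigma_\infty^s]=s\,\E[R^{s-1}]\,\E[\Sigma_\infty^{s-1}].
\]
We conclude by applying Lemma \ref{lem:par} to $T=R\,\Sigma_\infty$.
\end{proof}

\subsection{\ldots and a binomial series}

\begin{lemma}\label{lem:inv}
The variable $b\,\Sigma_\infty$ has density $\theta\,\Gamma(\kappa)\,g$.
\end{lemma}

\begin{proof}
Let $V=(b\Sigma_\infty)^{-1/\kappa}$. Given $V$, the ratio $G(\kappa)/V$ has density $x^{\kappa-1}V^\kappa e^{-xV}/\Gamma(\kappa)$. On the other hand, Lemma \ref{lem:T} says that $\P(G(\kappa)/V>x)=(1+x^\kappa)^{-\theta}$. Comparing the two resulting densities, both continuous on $(0,\infty)$, we get
\[
\E\left[V^\kappa e^{-xV}\right]=\kappa\theta\,\Gamma(\kappa)\,(1+x^\kappa)^{-a},\quad x>0.
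\]
Next, for $x>1$,
\[
\int_0^\infty e^{-xv}g(v^{-\kappa})\frac{dv}{v}=\sum_{n=0}^\infty\binom{-a}{n}x^{-\kappa(n+a)}=(1+x^\kappa)^{-a}.
\]
Fubini's theorem applies, since the same computation with absolute values gives $(x^\kappa-1)^{-a}<\infty$. By (U),
\[
\P(V\in dv)=\theta\,\Gamma(\kappa)\,g(v^{-\kappa})\,\kappa v^{-\kappa-1}dv,
\]
and the substitution $y=v^{-\kappa}$ gives the claim.
\end{proof}

As $b\,\theta\,\Gamma(\kappa)=|M_\delta|$, this proves \eqref{eq:dens}. The density is infinitely differentiable because $\Wr$ is entire, and \eqref{eq:inf} is the first term of the series. It remains to prove \eqref{eq:zero}.

\section{Asymptotic expansion of the density at zero}\label{sec:asy}

The expansion \eqref{eq:zero} is a special case of the asymptotic theory of Wright functions \cite{Br64}, which is how it is obtained in \cite{Pa07}. Here is a direct argument, of a classical kind. For $r>0$, let $H_r$ be the contour that follows the lower edge of the negative axis from $-\infty$ to $-r$, turns counterclockwise along $|w|=r$, and returns to $-\infty$ along the upper edge. Hankel's formula \cite[Chapter 1]{Le72} states that
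\begin{equation}\label{eq:han}
\frac1{\Gamma(p)}=\frac1{2\pi i}\int_{H_r}e^ww^{-p}\,dw,\quad p\in\mathbb C,
\end{equation}
where $-\pi\leq\arg w\leq\pi$.

\begin{lemma}\label{lem:zero}
The function $g$ extends to an infinitely differentiable function on $[0,\infty)$, and
\[
\frac{g^{(n)}(0)}{n!}=\binom{-a}{n}\frac1{\Gamma(-\kappa n)},\quad n\geq0.
\]
\end{lemma}

\begin{proof}
If $y\geq0$ and $|\arg w|\leq\pi$, then $z=yw^\kappa$ lies in the sector $|\arg z|\leq\pi\kappa$. There $1+z$ avoids the negative axis, and
\[
|1+z|^2\geq1+2|z|\cos\pi\kappa+|z|^2\geq\sin^2\pi\kappa>0.
\]
Hence, with the principal power, the integral
\[
F(y)=\frac1{2\pi i}\int_{H_r}e^w(1+yw^\kappa)^{-a}\,dw,\quad y\geq0,
\]
converges absolutely and, by Cauchy's theorem, does not depend on $r$.

For $y>0$, choose $r$ with $yr^\kappa=2$. The expansion $(1+z)^{-a}=\sum_n\binom{-a}{n}z^{-n-a}$ then converges uniformly on $H_r$, and \eqref{eq:han} gives $F(y)=g(y)$.

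Now take $r=1$. The $n$-th derivative in $y$ of the integrand is
\[
n!\binom{-a}{n}e^ww^{\kappa n}(1+yw^\kappa)^{-a-n},
\]
which is bounded by a constant times $|e^w||w|^{\kappa n}$, uniformly in $y\geq0$. So $F$ is infinitely differentiable on $[0,\infty)$, and \eqref{eq:han} gives the stated value of $F^{(n)}(0)$.
\end{proof}

Taylor's formula now yields \eqref{eq:zero}, and Theorem \ref{thm:main} is proved.

\section{Some concluding remarks}\label{sec:rem}

\subsection{The dual process}
The other exponential functional computed in \cite{Pa07} can be treated in the same way. The result is Theorem 4.1 there, with the constant $1/(c\kappa)$ in place of $c$.

\begin{prop}
If $\delta=0$, then $\int_0^\infty e^{-\kappa\xi_t}dt\eqd b^{-1}G(1)^{-\kappa}$.
\end{prop}

\begin{proof}
Here $\nu(x)=O(e^{-\alpha x})$ at infinity, so $\E[e^{-\kappa\xi_1}]<\infty$ by \cite[Theorem 25.17]{Sa99}. For $0<s<1$ we have
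\[
\log\E[e^{-\kappa s\xi_1}]=\psi^{(0,0)}(-\kappa s)=-bs\,\frac{\Gamma(\alpha-\kappa s)}{\Gamma(1-\kappa s)}<0.
\]
By Lemma \ref{lem:rec}, the variable $J=b\int_0^\infty e^{-\kappa\xi_t}dt$ satisfies
\[
\frac{\E[J^{s-1}]}{\Gamma(\alpha-\kappa s)}=\frac{\E[J^s]}{\Gamma(1-\kappa s)}<\infty.
\]
Let $S$ be an independent standard positive $\kappa$-stable variable, so that $\E[S^{\kappa s}]=\Gamma(1-s)/\Gamma(1-\kappa s)$ for $s<1$. Then $T=1/(JS^\kappa)$ satisfies $\E[T^p]=p\,\E[T^{p-1}]$ for $p=1-s\in(0,1)$. As in Lemma \ref{lem:par}, this means that $\P(T\in dy)=\P(T>y)dy$, so $T\eqd G(1)$. Therefore $\E[T^{-s}]=\Gamma(1-s)$, whence $\E[J^s]=\Gamma(1-\kappa s)$, and (U) completes the proof.
\end{proof}

\subsection{Other spectrally negative processes}
Let $\eta$ have Laplace exponent $\Phi(s)=(s-\theta)\phi(s)$, where $\theta>0$ and $\phi$ is the Laplace exponent of a non-zero subordinator $\sigma$. Write $I=\int_0^\infty e^{\eta_t}dt$ and $I_\phi=\int_0^\infty e^{-\sigma_t}dt$. By \cite{BY01}, see also \cite[Lemma 1.1]{AR23}, there is a positive variable $R$ such that $\E[R^s]=\phi(s)\E[R^{s-1}]<\infty$ for $s>0$, and $RI_\phi\eqd G(1)$. Here and below, the factors of a product are independent.

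The proof of Lemma \ref{lem:T} applies without change and gives $\P(RI>y)=(1+y)^{-\theta}$, that is, $RI\eqd G(1)/G(\theta)$. Dividing the moments of small positive order by $\E[R^s]$ and using (U), we recover the factorization
\[
I\eqd I_\phi/G(\theta)
\]
of Pardo, Patie and Savov \cite[Corollary 2.1]{PPS12}.

\end{document}
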